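\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ii}{\mathrm i}
\newcommand{\Il}{\mathcal I_\la}
\newcommand{\Fl}{\mathcal F_\la}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B_\la}
\newcommand{\Hc}{\mathcal H_\la}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q_\la}
\newcommand{\Ec}{\mathcal E_\la}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Vc}{\mathcal V}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}V}
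\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Quantum elliptic cohomology as a Bethe algebra]
{Quantum elliptic cohomology of the cotangent bundle of a flag variety
as an elliptic Bethe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a quantum deformation of the equivariant elliptic cohomology of the
cotangent bundle of a partial flag variety by counting quasimaps in elliptic
cohomology. When the gauge anomaly vanishes, we identify this deformation with
the completed Bethe algebra of the elliptic quantum group of $\gln$, and we
show that the space of states is its regular representation. This is the
elliptic case of the Nekrasov--Shatashvili correspondence for these varieties.
Both algebras are presented by an elliptic discrete Wronski map. It follows
that the deformation is algebraic and modular invariant, and that its Novikov
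variables are fiber coordinates on nontrivial line bundles. We also compute
the quasimap invariants in all genera.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Nekrasov and Shatashvili \cite{NS1} predicts that the
commuting Hamiltonians of a spin chain generate the ring of curve counts of a
suitable variety. The prediction has three versions, one for each type of
one-dimensional algebraic group. For the additive group the chain is the XXX
model and the ring is quantum cohomology. Gorbounov, Rim\'anyi, Tarasov and
Varchenko \cite{GRTV}, using \cite{MO}, established this version for the
cotangent bundle $T^*\Fl$ of a partial flag variety, and presented the ring by
a discrete Wronskian. For the multiplicative group the chain is the XXZ model
and the ring is quasimap quantum K-theory, see \cite{RTV,PSZ,KPSZ}.

The third version is attached to an elliptic curve $E$ and comes from
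four-dimensional gauge theory. Its classical limit is known: elliptic quantum
groups act on equivariant elliptic cohomology \cite{AO,FRV}. To our knowledge,
the quantum statement has remained a physical prediction. The need for a
mathematical theory is pointed out in \cite{KS,CSZ} and
\cite[Section 1.6.1]{DKK}.

In this paper we formulate and prove the third version for $T^*\Fl$. Here $\Fl$
is the variety of flags in $\C^n$ with successive quotients of dimensions
$\la_1,\dots,\la_N$. Let $h\in E$ be the equivariant parameter of the scaling
of cotangent fibers. We assume that $h\ne0$ and that the anomaly vanishes:
\[
(\la_i-\la_j)\,h=0\quad\text{in $E$}\qquad\text{for all } i,j.
\]
This holds for every $h$ if all $\la_i$ are equal, in particular for full
flags. We work near an arbitrary divisor $z_1+\dots+z_n$ on $E$ with
$z_a-z_b\ne h$. The points $z_a$ may coincide, so the homogeneous chain is
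included.

We compare three algebras. The Bethe algebra $\Bc$ is generated by the transfer
matrices of the elliptic quantum group of $\gln$ and acts on a space of states
$\Mc$. The algebra $\Hc$ is defined by a discrete Wronskian of theta functions.
The quantum elliptic cohomology algebra $\Qc$ is the algebra of tautological
classes modulo the classes whose elliptic quasimap invariants all vanish. Our
main result, Theorem \ref{main}, says that
\[
\Qc\simeq\Hc\simeq\Bc ,
\]
that this algebra is a flat Frobenius deformation of the equivariant elliptic
cohomology of $T^*\Fl$, and that $\Mc$ is its regular representation.
Theorem \ref{VI} expresses the invariants of every genus as sums over
solutions of the elliptic Bethe equations.

Two features have no counterpart in \cite{GRTV}. First, the elliptic transfer
matrices are difference operators, so they act on a space of infinite
dimension, and they carry no twist parameters. The Novikov variables appear as
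elements of $\Bc$ which deform the shifts of the dynamical variables. Second,
the Novikov variables are not global functions. Theorem \ref{global} shows
that the algebras $\Qc$ are completions of the structure sheaf of one smooth
algebraic variety, which depends only on $(E,h,\la)$. This variety is the total
space of a sum of $N-1$ nontrivial line bundles over the elliptic cohomology
scheme, and the Novikov variables are local coordinates on the fibers.
Corollary \ref{flop} gives invariance under flops.

We use several earlier ideas. The passage to invariants of the symmetric group
and the definition of $\Hc$ follow \cite{GRTV}. The fusion of transfer matrices
is due to \cite{JKMO,FV2}. Their Bethe vectors and Baxter relations are studied
in \cite{FV1,B,Z}, although we do not use those results. Functional relations at
the evaluation points, like Proposition \ref{T}(v), are a standard tool, see
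\cite{CYSW}. Wronskians of theta functions are related to Bethe equations in
\cite{ThV} in the differential case and in \cite{K} in the difference case. The
formula of Theorem \ref{VI} has the form predicted in \cite{NS2,CKW}, and its
proof adapts the localization method of \cite{MaO,OSX}.

Our invariants count quasimaps from a fixed curve. We do not compare them with
the quantum cobordism theory discussed in \cite{Gi}, or with the theory of
Bouaziz, Huq-Kuruvilla and Lee announced in \cite{CSZ}. We do not treat other
quiver varieties, and we use the face form of the elliptic chain rather than
the vertex form.

\section{Transfer matrices}

\subsection{Notation}
Let $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. Let $\theta$ be the odd Jacobi theta
function with $\theta'(0)=1$, so that
\[
\theta(u+1)=-\theta(u),\qquad
\theta(u+\tau)=-e^{-\pi\ii\tau-2\pi\ii u}\,\theta(u).
\]
Denote by $\Theta_k(c)$ the space of entire functions with the same multipliers
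as $\prod_{j=1}^k\theta(u-x_j)$, where $\sum x_j=c$. This space has dimension
$k$ and depends only on $c$ modulo $\Z$. Each of its nonzero elements is a
constant multiple of such a product.

Fix $N\ge2$ and $\la\in\Z_{>0}^N$. Set $n_p=\la_1+\dots+\la_p$ and $n=n_N$. Let
$\Il$ be the set of decompositions $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ with
$|I_j|=\la_j$. Put $d_\la=|\Il|$ and $I_{\le p}=I_1\cup\dots\cup I_p$. Fix
$h\in\C\setminus\Lambda$ such that
\begin{equation}\label{A}
(\la_i-\la_j)\,h\in\Z\qquad\text{for all } i,j.
\end{equation}
The condition of the introduction can always be put in this form, because a
point of $E$ of order $m$ equals $1/m$ in a suitable uniformization.

Let $V=\C^N$, with basis $v_1,\dots,v_N$ of weights $e_1,\dots,e_N$. The weight
subspace $V_\la\subset V^{\otimes n}$ has the standard basis $v_I$, $I\in\Il$.
For $J=\{j_1<\dots<j_p\}$ put $e_J=\sum_{j\in J}e_j$ and
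$v^J=v_{j_1}\wedge\dots\wedge v_{j_p}\in\ext p\subset V^{\otimes p}$. Let
$\mathsf P=\Z^N/\Z(1,\dots,1)$, and let $\mathsf Q_+\subset\mathsf P$ be the
monoid generated by the simple roots $e_p-e_{p+1}$. We write
$[p]=\{1,\dots,p\}$.

\subsection{$R$-matrix}
Fix $\zeta\in\C^N$ with $\zeta_i-\zeta_j\notin\Lambda+h\Z$ for $i\ne j$. Given a
\emph{height} $\mu\in\Z^N$, define diagonal operators $c_1,\dots,c_k$ on
$V^{\otimes k}$. The eigenvalue of $c_l$ on
$v=v_{i_1}\otimes\dots\otimes v_{i_k}$ is the $i_l$-th coordinate of
$\zeta+h(\mu+e_{i_1}+\dots+e_{i_{l-1}})$. Let $\delta$ be the eigenvalue of
$c_{l+1}-c_l$ on $v$, and set
\begin{equation}\label{R}
R_l(u)\,v=\frac{\theta(h)\,\theta(u+\delta)}{\theta(\delta)}\;v
+\frac{\theta(u)\,\theta(\delta-h)}{\theta(\delta)}\;P^{(l,l+1)}v,
\qquad \bar R_l(u)=\frac{R_l(u)}{\theta(u)},
\end{equation}
where $P^{(l,l+1)}$ permutes two factors. If $i_l=i_{l+1}$, then $\delta=h$ and
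$R_l(u)v=\theta(u+h)v$.

Up to conventions, this is the elliptic dynamical $R$-matrix of \cite{JMO,F},
written as in \cite{SU}. It satisfies
\begin{equation}\label{YB}
\begin{gathered}
R_l(u)R_{l+1}(u+u')R_l(u')=R_{l+1}(u')R_l(u+u')R_{l+1}(u),\\
R_l(u)R_l(-u)=\theta(h+u)\,\theta(h-u),
\end{gathered}
\end{equation}
and $R_l$ commutes with $R_{l'}$ if $|l-l'|>1$.

The following properties are read off from \eqref{R}. We have
$R_l(0)=\theta(h)$. The image of $R_l(-h)$ is the space of tensors that are
antisymmetric in the positions $l,l+1$. The operator $\bar R_l(u)$ has period
$1$, and
\begin{equation}\label{qp}
\bar R_l(u+\tau)=e^{-2\pi\ii c_{l+1}}\bar R_l(u)\,e^{2\pi\ii c_l}
=e^{2\pi\ii c_l}\bar R_l(u)\,e^{-2\pi\ii c_{l+1}}.
\end{equation}
Finally, $R_l(u)$ depends only on the class of $\mu$ in $\mathsf P$, and by
\eqref{A} it is unchanged if $\mu$ is replaced by $\mu+\la$.

Attach a complex label to each tensor factor. To \emph{exchange} the factors in
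positions $l,l+1$ with labels $x,x'$ means to apply $\bar R_l(x-x')$ and to
transpose the labels. Call a group of consecutive factors with labels
$u,u-h,\dots,u-(p-1)h$ a \emph{string}. The space $\ext p$ is the intersection
of the images of the operators $R_l(-h)$. So by \eqref{YB}, a tensor that is
antisymmetric in a string remains so when the string is moved past other
factors. In particular, we have a map
\[
\ell_p(x)=\bar R_1(x)\bar R_2(x-h)\cdots\bar R_p(x-(p-1)h):\
\ext p\otimes V\to V\otimes\ext p .
\]

\begin{lem}\label{site}
\begin{enumerate}
\item[(i)] The function $\theta(x)\,\ell_p(x)$ is entire.
\item[(ii)] The image of $\ell_p(-h)$ lies in $\ext{p+1}$.
\item[(iii)] Put $\eta=\zeta+h\mu$. The coefficient of $v_i\otimes v^J$ in
$\ell_p(x)(v^J\otimes v_i)$ is
\[
\prod_{j\in J}\frac{\theta(\eta_i-\eta_j-h)}{\theta(\eta_i-\eta_j)}
\ \text{ if } i\notin J,\qquad
\frac{\theta(x+h)}{\theta(x)}
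\prod_{j\in J\setminus\{i\}}\frac{\theta(\eta_i-\eta_j)}{\theta(\eta_i-\eta_j+h)}
\ \text{ if } i\in J.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The lemma does not involve \eqref{A}, so by continuity we may take $h$ generic.

(i) Let $x=lh$ with $1\le l<p$. The product $R_1(x)\cdots R_p(x-(p-1)h)$
contains $R_l(h)R_{l+1}(0)=\theta(h)R_l(h)$. This operator commutes with the
factors to its right. It kills $\ext p\otimes V$, since $R_l(h)R_l(-h)=0$. By
the second formula in \eqref{qp}, the product vanishes on all of $lh+\Lambda$.
Hence all the denominators except $\theta(x)$ cancel.

(ii) The image lies in $V\otimes\ext p$ and in the image of $R_1(-h)$.

(iii) If $i\notin J$, the vector $v_i$ reaches the first position only through
the second term of \eqref{R} in every factor. If $i\in J$, look at the
coefficient of a basis tensor beginning with $v_i\otimes v_i$. The factor
$\bar R_1(x)$ contributes $\theta(x+h)/\theta(x)$, and the other factors must
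carry the last $v_i$ to the second position.
\end{proof}

\subsection{Transfer matrices}
Let $z=(z_1,\dots,z_n)$ and $W(u)=\prod_a\theta(u-z_a)$. Label the factors of
$V^{\otimes p}\otimes V^{\otimes n}$ by $u,u-h,\dots,u-(p-1)h,z_1,\dots,z_n$.
Let $L_p(u,\mu)$ be the operator at height $\mu$ that moves the first $p$
factors past the last $n$. Its restriction to $\ext p\otimes V^{\otimes n}$ is a
product of the $n$ operators $\ell_p(u-z_a)$, taken at the appropriate heights.

Set $M=\bigoplus_{\mu\in\mathsf P}M_\mu$, where each $M_\mu$ is a copy of
$V_\la$. For $|J|=p$ define $T_J(u):M_{\mu+e_J}\to M_\mu$ by
\[
L_p(u,\mu)(v^J\otimes m)\in T_J(u)m\otimes v^J+
\sum_{J'\ne J}V^{\otimes n}\otimes v^{J'} .
\]
The \emph{transfer matrices} are $T_0=1$ and $T_p(u)=\sum_{|J|=p}T_J(u)$.

\begin{prop}\label{T}
\begin{enumerate}
\item[(i)] The operators $T_p(u)$ commute for all $p$ and $u$.
\item[(ii)] The entries of $W(u)T_p(u)$ lie in
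$\Theta_n(\sum z_a-n_ph)$ and are holomorphic in $z$.
\item[(iii)] $T_N(u)=\pm W(u+h)/W(u)$.
\item[(iv)] The operators $T_{[p]}(u)$ are triangular in the basis $v_I$ for a
common partial order. The diagonal entries are
$\prod_{a\in I_{\le p}}\theta(u-z_a+h)/\theta(u-z_a)$ times nonzero numbers
independent of $u$ and $z$.
\item[(v)] For generic $z$ and $0\le p<N$ we have
$\res_{z_a}T_{p+1}=\res_{z_a}T_1\cdot T_p(z_a-h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Consider the operator that moves two strings past $V^{\otimes n}$. The
component $M_{\mu+\nu}\to M_\mu$ of $T_p(u)T_{p'}(u')$ is its partial trace over
the subspace of weight $\nu$ in $\ext p\otimes\ext{p'}$. The exchange of the two
strings is invertible for generic $u-u'$. By \eqref{YB}, it may be performed
either before the move, at height $\mu$, or after the move, at height
$\mu+\la$. These two exchange operators are equal. So the partial traces for
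the two orders of the strings are equal.

(ii) The poles are controlled by Lemma \ref{site}(i). The first formula in
\eqref{qp} telescopes to
\[
L_p(u+\tau,\mu)=e^{-2\pi\ii(c_{n+1}+\dots+c_{n+p})}\,L_p(u,\mu)\,
e^{2\pi\ii(c_1+\dots+c_p)}.
\]
Hence $T_J$ has the multiplier $\exp(-2\pi\ii h\sum_{j\in J}\la_j)$, which equals
$\exp(-2\pi\ii hn_p)$ by \eqref{A}.

(iii) By weight conservation, $\ell_N$ has only the entries computed in
Lemma \ref{site}(iii). Put $\Pi(\eta)=\prod_{i<j}\theta(\eta_i-\eta_j)$. The
product over $j$ in that formula is $\Pi(\eta)/\Pi(\eta+he_i)$. The $n$ such
factors multiply to $\Pi(\eta)/\Pi(\eta+h\la)$, which is a sign independent of
$\eta$.

(iv) Suppose the string is in the state $v^{J_a}$ after passing $a$ factors.
Then the total weight of these factors has increased by
$e_{[p]}-e_{J_a}\in\mathsf Q_+$. This gives triangularity. On the diagonal all
$J_a$ equal $[p]$, and Lemma \ref{site}(iii) applies.

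(v) The product $T_1(u)T_p(u-h)$ is the partial trace of $L_{p+1}$ over
$V\otimes\ext p$. The pole at $u=z_a$ comes from passing the $a$-th factor. The
residue of that step is $\theta(h)\,(1\otimes\ell_p(-h))$. By
Lemma \ref{site}(ii) the string then lies in $\ext{p+1}$, and it stays there. So
the partial trace of the residue may be taken over $\ext{p+1}$.
\end{proof}

\section{Space $\Mc$ and Bethe algebra $\Bc$}

\subsection{$S$-action}
For the rest of the paper fix a divisor of degree $n$ on $E$ such that no two
of its points differ by $h$. Lift it to $z^0\in\C^n$ so that equal points have
equal lifts and consecutive indices. Let $S\subset S_n$ be the stabilizer of
$z^0$. Put $\Oc=\C[[z-z^0]]$, and let $K$ be the fraction field of $\Oc$. The
ring $\Oc^S$ is the completed local ring of $S^nE$ at the chosen divisor.

Let an elementary transposition $\sigma_l\in S$ act on $M_\mu\otimes\Oc$ by
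\[
m(z)\mapsto\frac{R_l(z_{l+1}-z_l)}{\theta(z_{l+1}-z_l+h)}\;m(\sigma_lz),
\]
where $R_l$ is taken at height $\mu$. By \eqref{YB} this defines an action of
$S$ that commutes with all $T_J(u)$. Put $\Mc_\mu=(M_\mu\otimes\Oc)^S$.

The action is trivial at $z=z^0$. Hence the averages of the vectors $v_I$ form
an invariant basis of $M_\mu\otimes\Oc$. Thus $\Mc_\mu$ is a free
$\Oc^S$-module of rank $d_\la$, and
$\Mc_\mu\otimes_{\Oc^S}\Oc=M_\mu\otimes\Oc$. The \emph{space of states} is
\[
\Mc=\prod_{\beta\in\mathsf Q_+}\Mc_\beta .
\]

\subsection{Bethe algebra}
Choose $u_0\in\C$ with $W(u_0)W(u_0+h)\ne0$ at $z=z^0$, and put $t_p=T_p(u_0)$.
By Proposition \ref{T}(iv), the term $T_{[p]}(u_0)$ of $t_p$ is invertible. It
has degree $-e_{[p]}$, and the degrees of the other terms are larger by nonzero
elements of $\mathsf Q_+$. So for every $\mu$ the operator $t_p$ maps
$\prod_{\beta\in\mathsf Q_+}\Mc_{\mu+\beta}$ isomorphically onto
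$\prod_{\beta\in\mathsf Q_+}\Mc_{\mu-e_{[p]}+\beta}$. We obtain commuting
operators on $\Mc$,
\begin{equation}\label{bs}
b_p(u)=t_p^{-1}\,T_p(u)\quad(0\le p\le N),\qquad
s_p=t_{p-1}\,t_{p+1}\,t_p^{-2}\quad(1\le p<N).
\end{equation}
The lowest term of $s_p$ is an isomorphism of degree $e_p-e_{p+1}$. Therefore
$\Mc$ is a free module of rank $d_\la$ over
$\Oc^S[[s]]=\Oc^S[[s_1,\dots,s_{N-1}]]$, and $\Mc/(s)\Mc=\Mc_0$.

The \emph{Bethe algebra} $\Bc$ is the $\Oc^S[[s]]$-subalgebra of $\End(\Mc)$
generated by the operators $b_p(u)$, where $u\notin z^0_a+\Lambda$ for all $a$.

\subsection{Eigenvalues}
For $I\in\Il$ put
\[
b_p^I(u)=\prod_{a\in I_{\le p}}
\frac{\theta(u-z_a+h)\,\theta(u_0-z_a)}{\theta(u-z_a)\,\theta(u_0-z_a+h)} .
\]
Choose bases of the spaces $\Theta_n(\sum z_a-n_ph)$ that depend holomorphically
on $z$. A \emph{solution of type $I$} is a tuple $(b_0,\dots,b_N)$ with the
following properties.
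\begin{itemize}
\item Each $Wb_p$ is a $K[[s]]$-linear combination of the basis of
$\Theta_n(\sum z_a-n_ph)$.
\item We have $b_0=1$, $b_N=b_N^I$, $b_p(u_0)=1$ and $b_p\equiv b^I_p$ modulo
$(s)$.
\item For all $a$ and all $1\le i\le k<N$,
\begin{equation}\label{star}
\res_{z_a}b_i\cdot b_k(z_a-h)=
s_i\cdots s_k\,\res_{z_a}b_{k+1}\cdot b_{i-1}(z_a-h).
\end{equation}
\end{itemize}

\begin{lem}\label{eig}
The module $\Mc\otimes_{\Oc^S[[s]]}K[[s]]$ has a basis of joint eigenvectors of
$\Bc$ indexed by $\Il$. The eigenvalues of the operators $b_p(u)$ on the $I$-th
vector form a solution of type $I$.
\end{lem}

\begin{proof}
Modulo $(s)$ the operators $b_p(u)$ are triangular with diagonal entries
$b_p^I(u)$. The poles of these functions determine $I$. So some linear
combination of the operators has distinct eigenvalues modulo $(s)$, and Hensel's
lemma gives the basis. Parts (i) and (v) of Proposition \ref{T} imply
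\begin{equation}\label{TT}
\res_{z_a}T_i\cdot T_k(z_a-h)=\res_{z_a}T_{k+1}\cdot T_{i-1}(z_a-h).
\end{equation}
Dividing by $t_it_k$ we get \eqref{star}. The other properties follow from
parts (ii) and (iii).
\end{proof}

\begin{lem}\label{uniq}
There is only one solution of type $I$.
\end{lem}

\begin{proof}
Suppose that two solutions $b,b'$ agree modulo $(s)^m$ for some $m\ge1$. Let
$a\in I_j$. Then $b_{j-1}(z_a-h)$ and $\res_{z_a}b_j$ are units of $K[[s]]$.

For $1\le p<j$, equation \eqref{star} with $(i,k)=(p,j-1)$ shows that
$\res_{z_a}b_p$ and $\res_{z_a}b_p'$ agree modulo $(s)^{m+1}$. For $j\le p<N$,
the equation with $(i,k)=(j,p)$ shows the same for $b_p(z_a-h)$ and
$b'_p(z_a-h)$.

Hence each coefficient of degree $m$ of $W(b_p-b'_p)$ vanishes at $n+1$ points:
at $z_a$ for $a\notin I_{\le p}$, at $z_a-h$ for $a\in I_{\le p}$, and at $u_0$.
Evaluation at these points is injective on $\Theta_n(\sum z_a-n_ph)$ for generic
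$z$, and therefore over $K$. So $b$ and $b'$ agree modulo $(s)^{m+1}$.
\end{proof}

\section{Equivariant elliptic cohomology and discrete Wronskian}

\subsection{Partial flag varieties}
Let $\Fl$ be the variety of flags $F_1\subset\dots\subset F_N=\C^n$ with
$\dim F_p=n_p$. The group $GL_n\times\C^*$ acts on $T^*\Fl$, and we specialize
the equivariant parameter of $\C^*$ to $h$. Then the equivariant elliptic
cohomology scheme \cite{GKV,Gr} of a point is $S^nE$, and that of $T^*\Fl$ is
\[
\Ec=S^{\la_1}E\times\dots\times S^{\la_N}E .
\]
The map $\Ec\to S^nE$ adds the divisors. The coordinates
$\ga_{i,1},\dots,\ga_{i,\la_i}$ on the $i$-th factor are the Chern roots of
$F_i/F_{i-1}$.

Let $H_\la$ be the product of the completed local rings of $\Ec$ at the points
over $z^0$. In coordinates,
\[
H_\la=\C[\ga]^{S_{\la_1}\times\dots\times S_{\la_N}}
\otimes_{\C[z]^{S_n}}\Oc^S .
\]
It is a free $\Oc^S$-module of rank $d_\la$. The substitutions
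$\ga_i=(z_a)_{a\in I_i}$ identify $H_\la\otimes_{\Oc^S}K$ with
$\prod_{I\in\Il}K$.

Let $x_p$ be a group of $n_p$ variables, to be thought of as the Chern roots of
$F_p$, with $x_N=z$. Put $Q_p(u)=\prod_{x\in x_p}\theta(u-x)$, so that $Q_0=1$
and $Q_N=W$. Take the algebra of polynomials symmetric in each group $x_p$ and
complete it at the points $x_p=(z^0_a)_{a\in I_{\le p}}$, $I\in\Il$. The result
is the $\Oc^S$-algebra $\Ac$ of \emph{tautological classes}.

\subsection{Bethe equations}\label{secBAE}
Let $r=(r_1,\dots,r_{N-1})$ be variables. Given $I\in\Il$, write the elements
of $x_p$ as $x_{p,a}$, $a\in I_{\le p}$, with $x_{N,a}=z_a$. Let $\mathsf A$ be
the set of pairs $(p,a)$ with $p<N$ and $a\in I_{\le p}$. The Bethe equations
are
\begin{equation}\label{BAE}
r_p\,F_{p,a}=1,\qquad
F_{p,a}=-\,\frac{Q_{p-1}(x)\,Q_p(x-h)\,Q_{p+1}(x+h)}
{Q_{p-1}(x-h)\,Q_p(x+h)\,Q_{p+1}(x)}\,\bigg|_{x=x_{p,a}},
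\end{equation}
for $(p,a)\in\mathsf A$, with the denominators cleared.

Use the coordinates $y_{p,a}=x_{p+1,a}-x_{p,a}$. Let $a\in I_j$. Up to units of
$K[[y]]$, the function $F_{p,a}$ equals $1/y_{j,a}$ for $p=j$ and
$y_{p-1,a}/y_{p,a}$ for $p>j$. Thus
$\phi_{p,a}=y_{p,a}F_{j,a}\cdots F_{p,a}$ is a unit. For $y$ in the maximal
ideal of $K[[r]]$, system \eqref{BAE} is equivalent to
\begin{equation}\label{fix}
y_{p,a}=r_j\cdots r_p\,\phi_{p,a}(y).
\end{equation}
This system has a unique solution without constant term. We denote the
corresponding values of $x$ by $x^I$. Formal series are substituted into
functions by Taylor's formula.

\subsection{Algebra $\Hc$}
Write $r_p=q_{p+1}/q_p$, choose the values of $\log q_i$, and put
\[
P_i(u)=\prod_{k=1}^{\la_i}\theta(u-\ga_{i,k}),\qquad
g_i(u)=q_i^{\,u/h+i-1}P_i(u+(i-1)h).
\]
The discrete Wronskian $w_p(u)=\det\bigl(g_i(u-(j-1)h)\bigr)_{i,j=1}^p$ equals
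$(q_1\cdots q_p)^{u/h}\,Y_p(u)$, where
\begin{equation}\label{Y}
Y_p(u)=\det\Bigl(q_i^{\,i-j}P_i\bigl(u+(i-j)h\bigr)\Bigr)_{i,j=1}^p .
\end{equation}
If $\theta(u)$ is replaced by $u$, then $Y_N$ becomes the determinant
\cite[(6.1)]{GRTV} up to a monomial in $q$.

The term of \eqref{Y} given by a permutation $\sigma$ contains $r_k$ to the
power $\sum_{i\le k}(\sigma(i)-i)\ge0$. So $Y_p$ is a polynomial in $r$ with
constant term $P_1\cdots P_p$. By \eqref{A}, every term lies in
$\Theta_{n_p}(\sum_{i\le p}\sum_k\ga_{i,k})$.

Let $r$ be small and let $\ga_i$ be close to $(z^0_a)_{a\in I_i}$. Then $Y_p$
has $n_p$ zeros close to the points $z^0_a$, $a\in I_{\le p}$. Take these zeros
as the values of $x_p$. By continuity their sum is
$\sum_{i\le p}\sum_k\ga_{i,k}$. Hence $Y_p$ is $Q_p$ times a unit independent of
$u$. Symmetric functions of the zeros are holomorphic in $(\ga,r)$, so we get a
homomorphism
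\[
\kappa:\Ac[[r]]\to\Hc,\qquad \Hc=H_\la[[r]] .
\]
We regard $\Hc$ as an $\Oc^S[[r]]$-algebra \emph{by means of} $\kappa$. In other
words, the variables $z_a$ are the zeros of the Wronskian $Y_N$.

Modulo $(r)$ this is the usual $\Oc^S$-algebra $H_\la$, which is generated by
the tautological classes. Consequently $\Hc$ is free of rank $d_\la$ over
$\Oc^S[[r]]$, and $\kappa$ is surjective.

For $I\in\Il$ consider the equations $Y_N(z_a)=0$, $a=1,\dots,n$. Their Jacobian
with respect to $\ga$ is nonzero at $r=0$, $\ga_i=(z_a)_{a\in I_i}$. So they
have a unique solution over $K[[r]]$ with this constant term. Substitution of
this solution is a homomorphism $\Hc\to K[[r]]$, $f\mapsto f_I$. Together these
homomorphisms give an isomorphism
\begin{equation}\label{split}
\Hc\otimes_{\Oc^S[[r]]}K[[r]]\simeq\prod_{I\in\Il}K[[r]],
\end{equation}
because they do so modulo $(r)$. For fixed distinct $z_a$ near $z_a^0$, the
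solutions converge for small $r$. So identities between them may be checked
for such numerical values of $z$ and $r$.

\begin{lem}\label{roots}
For $f\in\Ac$ we have $\kappa(f)_I=f(x^I)$.
\end{lem}

\begin{proof}
Let $\tilde w_p$ be the discrete Wronskian of $g_1,\dots,g_{p-1},g_{p+1}$. The
Desnanot--Jacobi identity reads
\[
w_p(u)\,\tilde w_p(u-h)-w_p(u-h)\,\tilde w_p(u)=w_{p+1}(u)\,w_{p-1}(u-h).
\]
Let $x$ be a zero of $w_p$. Put $u=x$ and $u=x+h$, and eliminate
$\tilde w_p(x)$. We get
\[
Y_{p-1}(x-h)\,Y_p(x+h)\,Y_{p+1}(x)+r_p\,Y_{p-1}(x)\,Y_p(x-h)\,Y_{p+1}(x+h)=0 .
\]
Thus the zeros of $Y_1,\dots,Y_{N-1}$ satisfy \eqref{BAE}. They equal $x^I$ by
uniqueness.
\end{proof}

\subsection{$\Hc$ and $\Bc$}
For $0\le p\le N$ let $\mathsf D_p(u)$ be the determinant of the matrix
$\bigl(g_i(u-(j-1)h)\bigr)$ with $1\le i\le N$ and
$j\in\{0,\dots,N\}\setminus\{p\}$. Then $\mathsf D_0(u)=w_N(u)$ and
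$\mathsf D_N(u)=w_N(u+h)$. The column $G=(g_1,\dots,g_N)^t$ satisfies
\begin{equation}\label{diff}
\sum_{p=0}^N(-1)^p\,\mathsf D_p(u)\,G(u-(p-1)h)=0 .
\end{equation}

Put $B_p=\mathsf D_p/\mathsf D_0$. Expanding the determinant as before, we find
that $B_p=q_1\cdots q_p\,Z_p/Y_N$. Here $Z_p$ is a polynomial in $r$ with
coefficients in $\Theta_n(\sum\ga_{i,k}-n_ph)$, and its constant term is
$\prod_{i\le p}P_i(u+h)\prod_{i>p}P_i(u)$. Hence
\[
\mathsf b_p(u)=\frac{B_p(u)}{B_p(u_0)},\qquad
\mathsf s_p=\frac{B_{p-1}(u_0)\,B_{p+1}(u_0)}{B_p(u_0)^2}
\]
are elements of $\Hc$, and $\mathsf s_p$ is $r_p$ times a unit.

\begin{thm}\label{HB}
The assignment $\mathsf b_p(u)\mapsto b_p(u)$, $\mathsf s_p\mapsto s_p$ extends
to an isomorphism $\Hc\to\Bc$ of $\Oc^S$-algebras. The $\Bc$-module $\Mc$ is
free of rank one.
\end{thm}

\begin{proof}
Make $\Hc$ an $\Oc^S[[s]]$-algebra by $s_p\mapsto\mathsf s_p$. It is again free
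of rank $d_\la$. For each $I$ the series $(\mathsf s_p)_I$ are formal
coordinates in $K[[r]]$. So \eqref{split} embeds $\Hc$ in $\prod_IK[[s]]$.
Lemma \ref{eig} embeds $\Bc$ in the same algebra.

We claim that the $I$-th components of the $\mathsf b_p$ form a solution of
type $I$. Since $\sum\ga_{i,k}=\sum z_a$, only \eqref{star} needs a proof. Take
distinct $z_a$ and small nonzero $r_p$. The function $w_N$ has a simple zero at
$z_a$. So the columns $G(z_a-lh)$, $0\le l<N$, satisfy exactly one linear
relation up to a factor. Equation \eqref{diff} gives one such relation at
$u=z_a$ and another at $u=z_a-h$. Hence the vectors
$(\mathsf D_{l+1}(z_a))_l$ and $(\mathsf D_l(z_a-h))_l$ are proportional. Thus
the $B_p$ satisfy \eqref{TT}, and \eqref{star} follows. By Lemma \ref{uniq},
$\mathsf b_p(u)$ and $b_p(u)$ have the same image in $\prod_IK[[s]]$.

To obtain the isomorphism it remains to show that the $\mathsf b_p(u)$ generate
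$\Hc$ over $\Oc^S[[s]]$. By Nakayama's lemma we may set $s=0$ and $z=z^0$. Then
the algebra is finite-dimensional, and $\mathsf b_p(u)$ equals
$Q_p(u+h)/Q_p(u)$ times a unit independent of $u$. The subalgebra generated by
these elements contains $\mathsf b_p'(u)/\mathsf b_p(u)$ for generic $u$. The
function $Q_p(u+h)$ is invertible near the points $z^0_a$. Integrating
$u^k\,\mathsf b_p'/\mathsf b_p$ around these points, we obtain all power sums of
the variables $x_p$. These generate the algebra.

Finally, $\Hc$ is a product of regular local rings of dimension $n+N-1$, each
finite over $\Oc^S[[s]]$. The corresponding summands of $\Mc$ are free over
$\Oc^S[[s]]$, so the nonzero ones have depth $n+N-1$. By the
Auslander--Buchsbaum formula, each summand is free over its factor of $\Hc$.
Over $K[[s]]$ every character $f\mapsto f_I$ occurs exactly once in $\Hc$ and
exactly once in $\Mc$. So all the ranks equal one.
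\end{proof}

\section{Quantum multiplication on $H_\la$}

\subsection{Elliptic quasimap invariants}
Let $C$ be a smooth projective curve of genus $g$ with a point $o$. For
$d\in\Z_{\ge0}^{N-1}$ let $X_d$ be the hyperquot scheme of chains of subsheaves
\[
\Vc_1\subset\dots\subset\Vc_N=\Oc_C^{\,n},\qquad
\operatorname{rank}\Vc_p=n_p,\quad \deg\Vc_p=-d_p .
\]
It is the $\C^*$-fixed locus of the space of quasimaps from $C$ to $T^*\Fl$,
and it is projective. Let $\pi:X_d\times C\to X_d$ be the projection, and put
\[
\mathcal T=\sum_{p<N}\bigl(\Vc_p^\vee\otimes\Vc_{p+1}-\Vc_p^\vee\otimes\Vc_p\bigr).
\]
The scheme $X_d$ has a $GL_n$-equivariant perfect obstruction theory with
virtual tangent bundle $R\pi_*\mathcal T$. Its virtual normal bundle in the
space of quasimaps is $R\pi_*\mathcal T^\vee$, of weight $h$. See
\cite{CKM,O,MR}.

In elliptic cohomology the Euler class of a line bundle with Chern root $\xi$
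is $\theta(\xi)$. Accordingly, for $f\in\Ac$ we set
\begin{equation}\label{inv}
\langle f\rangle_C=\sum_d\,\prod_{p<N}(\epsilon_pr_p)^{d_p}
\int_{[X_d]^{\rm vir}}f(\Vc|_o)
\prod_{\xi\in R\pi_*\mathcal T}\frac{\xi}{\theta(\xi)}
\prod_{\xi\in R\pi_*\mathcal T^\vee}\frac1{\theta(\xi+h)},
\end{equation}
where $\epsilon_p=(-1)^{\la_p+\la_{p+1}}$. The products over Chern roots denote
multiplicative characteristic classes. Each integral is the Riemann--Roch
expression for the virtual push-forward of $f$ in elliptic cohomology.

As in \cite{Gr}, the integral is understood locally at $z^0$. Let
$T\subset GL_n$ be the diagonal torus, and let $T'\subset T$ be the center of
the centralizer of $z^0$. Apply virtual localization \cite{GP} with respect to
$T'$. On the fixed locus all classes split into weight components, and we
expand the integrand about the values of the weights at $z^0$. This is possible
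because $\xi/\theta(\xi)$ and $1/\theta(\xi+h)$ are holomorphic and nonzero at
all the points $z_a^0-z_b^0$. The fixed locus is proper, so the remaining
$T$-equivariant integral lies in $\Oc$. It is $S$-invariant by
$GL_n$-equivariance. We thus get an $\Oc^S[[r]]$-linear map
$\Ac[[r]]\to\Oc^S[[r]]$.

The \emph{quantum elliptic cohomology algebra} of $T^*\Fl$ at $z^0$ is
\[
\Qc=\Ac[[r]]\big/\bigl\{f:\ \langle ff'\rangle_{\PP^1}=0
\text{ for all } f'\in\Ac[[r]]\bigr\}.
\]
This is how the twisted chiral ring of a gauge theory is defined from its
correlation functions. The definition alone does not imply that $\Qc$ has finite
rank.

\subsection{Summation over degrees}
Fix $I\in\Il$ and use the notation of Section \ref{secBAE}. Let $\chi$ run over
the following linear forms, where $p<N$: the forms $x_{p+1,b}-x_{p,a}$, with
multiplicity $m_\chi=1$, and the forms $x_{p,b}-x_{p,a}$ for $a\ne b$, with
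multiplicity $m_\chi=-1$. Put
\[
\Omega=\theta(h)^{-|\mathsf A|}\prod_\chi
\bigl(\theta(\chi)\,\theta(h-\chi)\bigr)^{m_\chi},\qquad
\Delta=\Omega\,\det\Bigl(\frac{\partial\log F_\al}{\partial x_\beta}\Bigr)_{\al,\beta\in\mathsf A}.
\]

\begin{thm}\label{VI}
The function $\Delta$ is a unit of $K[[y]]$. For every curve $C$ of genus $g$
and every $f\in\Ac$,
\[
\langle f\rangle_C=\sum_{I\in\Il}f(x^I)\,\Delta(x^I)^{\,g-1}.
\]
\end{thm}

\begin{proof}
We localize with respect to $T$. A fixed chain has the form
\[
\Vc_p=\bigoplus_{a\in I_{\le p}}\Oc_C(-\Gamma_{p,a}-\dots-\Gamma_{N-1,a})
\]
for some $I$ and some effective divisors $\Gamma_\al$, $\al\in\mathsf A$. The
fixed components are the products $\prod_\al S^{k_\al}C$, and their virtual
classes are the fundamental classes \cite{MR,OSX}. The variable $y_\al$
restricts to the class of the $\al$-th universal divisor over the point $o$.

We need two facts from \cite{M}. Let $\xi_{\al,i},\xi'_{\al,i}$, $1\le i\le g$,
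be the classes in $H^1(S^{k_\al}C)$ given by a symplectic basis of $H^1(C)$, and
put $\vartheta_{\al\beta}=\sum_i\xi_{\al,i}\,\xi'_{\beta,i}$. First, the
K\"unneth components of the universal divisor are $y_\al$, $k_\al[o]$, and the
tensor that pairs the classes $\xi_{\al,i},\xi'_{\al,i}$ with $H^1(C)$. Second,
a monomial in $y_\al,\xi_{\al,i},\xi'_{\al,i}$ has integral zero unless the odd
classes occur in pairs $\xi_{\al,i}\xi'_{\al,i}$. In that case each pair may be
replaced by $y_\al$.

Expanding the exponential in minors, we get from the second fact
\begin{equation}\label{mac}
\int\Phi(y)\exp\Bigl(\sum_{\al,\beta}A_{\al\beta}(y)\,\vartheta_{\al\beta}\Bigr)
=[y^k]\ \Phi\,\det(\delta_{\al\beta}+y_\al A_{\al\beta})^g
\end{equation}
for any power series $\Phi$ and $A_{\al\beta}$. Here $[y^k]$ is the coefficient
of $\prod y_\al^{k_\al}$.

On a fixed component
$\mathcal T=\sum_\chi m_\chi\mathcal L_\chi-|\mathsf A|$, where the
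$\mathcal L_\chi$ are line bundles. Put $\chi_\al=\partial\chi/\partial y_\al$,
$k_\chi=\sum\chi_\al k_\al$ and
$\vartheta_\chi=\sum\chi_\al\chi_\beta\vartheta_{\al\beta}$. The first fact and
the Grothendieck--Riemann--Roch theorem give
\[
\operatorname{ch}R\pi_*\mathcal L_\chi=e^\chi\,(k_\chi+1-g-\vartheta_\chi).
\]
So the multiplicative class of $R\pi_*\mathcal L_\chi$ defined by a function
$\varphi$ is
\[
\varphi(\chi)^{k_\chi+1-g}\exp\bigl(-\vartheta_\chi\,\varphi'(\chi)/\varphi(\chi)\bigr).
\]
In the localization formula we use this with $\varphi(\xi)=\xi/\theta(\xi)$ for
the fixed weights $\chi=y_\al$. For the other $\chi$ we use
$\varphi=1/\theta$, and for the dual bundles we use
$\varphi(\xi)=1/\theta(\xi+h)$. The integrand becomes
\[
f\cdot\Bigl(\frac{\Omega}{\prod y_\al}\Bigr)^{g-1}
\prod_\al(y_\al G_\al)^{k_\al}\,
\exp\sum_{\al,\beta}\Bigl(J_{\al\beta}-\frac{\delta_{\al\beta}}{y_\al}\Bigr)
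\vartheta_{\al\beta},
\]
where
\[
G_\al=\prod_\chi\Bigl(\frac{\theta(h-\chi)}{\theta(\chi)}\Bigr)^{m_\chi\chi_\al},
\qquad J_{\al\beta}=-\frac{\partial\log G_\al}{\partial y_\beta}.
\]

Let $\al=(p,a)$ with $a\in I_j$. Then
$\partial/\partial y_\al=-\sum_{l=j}^p\partial/\partial x_{l,a}$. Comparison
with \eqref{BAE} gives $G_\al=\prod_{l=j}^p\epsilon_lF_{l,a}$. It follows that
\[
y_\al J_{\al\beta}=\delta_{\al\beta}-y_\al\frac{\partial\log\phi_\al}{\partial y_\beta},
\qquad
\Delta=\frac{\Omega}{\prod y_\al}\,\det(y_\al J_{\al\beta}).
\]
Both factors of $\Delta$ are units of $K[[y]]$.

Put $\rho_\al=r_j\cdots r_p$. The divisor $\Gamma_\al$ contributes $k_\al$ to
each of the degrees $d_j,\dots,d_p$. So the signs $\epsilon_l$ cancel, and by
\eqref{mac} the components with a given $I$ contribute
\[
\sum_k\rho^k\,[y^k]\ f\,\Bigl(\frac{\Omega}{\prod y_\al}\Bigr)^{g-1}
\det(y_\al J_{\al\beta})^g\,\prod_\al\phi_\al^{k_\al}.
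\]
The Lagrange--Good formula \cite{Go} states that
\[
\sum_k\rho^k\,[y^k]\ \Phi\prod_\al\phi_\al^{k_\al}
=\frac{\Phi}{\det(\delta_{\al\beta}-y_\al\,\partial\log\phi_\al/\partial y_\beta)},
\]
where the right-hand side is taken at the solution of
$y_\al=\rho_\al\phi_\al(y)$. This is system \eqref{fix}. So the contribution of
$I$ equals $f(x^I)\Delta(x^I)^{g-1}$.
\end{proof}

\subsection{$\Qc$ and $\Bc$}

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] The map $\kappa$ induces an isomorphism $\Qc\simeq\Hc$. In
particular, $\Qc$ is free of rank $d_\la$ over $\Oc^S[[r]]$, and
$\Qc/(r)=H_\la$.
\item[(ii)] The pairing $\langle ff'\rangle_{\PP^1}$ on $\Qc$ is perfect. If
$f_i$ and $f^i$ are dual bases and $\mathsf e=\sum f_if^i$, then
$\langle f\rangle_C=\langle f\mathsf e^g\rangle_{\PP^1}$ for every curve $C$ of
genus $g$.
\item[(iii)] The algebra $\Qc$ is isomorphic to the Bethe algebra $\Bc$ over
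$\Oc^S$. The variable $r_p$ corresponds to $s_p$ times a unit. The space of
states $\Mc$ is the regular representation of $\Qc$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{roots} and Theorem \ref{VI},
\[
\langle f\rangle_C=\sum_I\kappa(f)_I\,\Delta(x^I)^{g-1}.
\]
So the invariants factor through the surjection $\kappa$ and define a pairing
on $\Hc$. For $C=\PP^1$ we have $X_0=\Fl$. Modulo $(r)$ the pairing is therefore
\[
\int_{\Fl}ff'\prod_{\xi\in T\Fl}\frac{\xi}{\theta(\xi)\,\theta(h-\xi)} .
\]
The product is a unit of $H_\la$, so this pairing is perfect by equivariant
Poincar\'e duality. Hence the pairing on $\Hc$ is perfect, and the ideal
defining $\Qc$ is the kernel of $\kappa$. This proves (i) and the first claim of
(ii).

Under \eqref{split} the pairing is diagonal with entries $\Delta(x^I)^{-1}$. So
$\mathsf e_I=\Delta(x^I)$, and (ii) follows. Part (iii) follows from (i) and
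Theorem \ref{HB}.
\end{proof}

The theorem may be specialized to $z=z^0$, since all the modules involved are
free over $\Oc^S[[s]]$. This gives the following statement.

\begin{cor}
For every $z^0$ as above, including $z^0=0$, the image of $\Bc$ in the
endomorphisms of $\prod_{\beta\in\mathsf Q_+}M_\beta$ is a maximal commutative
subalgebra. It is a Frobenius algebra of rank $d_\la$ over $\C[[r]]$. \qed
\end{cor}

\section{Variety $\Yc_\la$ and modular invariance}

The definition of $\Qc$ used a uniformization of $E$ and lifts of $h$ and of
the points $z_a$. In this section we remove these choices.

For a divisor $D$ on $E$ denote by $D^\pm$ its translates by $\pm h$. Let
$(D_1,\dots,D_N)\in\Ec$ and $p<N$. The divisor
$D_p^+-D_p+D_{p+1}^--D_{p+1}$ has degree zero, and its sum in $E$ is
$(\la_p-\la_{p+1})h=0$. So the elliptic functions with this divisor, together
with zero, form a line. These lines form an algebraic line bundle
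$\mathcal K_p$ on $\Ec$. Let $\Yc_\la$ be the total space of
$\mathcal K_1\oplus\dots\oplus\mathcal K_{N-1}$.

Once lifts $\ga_{i,k}$ of the points of the $D_i$ are chosen, an element of
$\mathcal K_p$ can be written as
\begin{equation}\label{psi}
\psi_p(u)=r_p\,\frac{P_p(u-h)\,P_{p+1}(u+h)}{P_p(u)\,P_{p+1}(u)} .
\end{equation}
This makes $r_p$ a local fiber coordinate. The fraction in \eqref{psi} is
unchanged under $\ga_{p,1}\mapsto\ga_{p,1}+1$ and is multiplied by
$e^{-2\pi\ii h}$ under $\ga_{p,1}\mapsto\ga_{p,1}+\tau$. Since $h\notin\Lambda$,
the bundle $\mathcal K_p$ is not trivial.

\begin{thm}\label{global}
\begin{enumerate}
\item[(i)] The divisors of the functions $Y_p$ define algebraic morphisms
$\Wr_p$ from a Zariski neighborhood of the zero section $\Ec\subset\Yc_\la$ to
$S^{n_p}E$. The variety $\Yc_\la$ and these morphisms depend only on $\la$, the
curve $E$ and the point $h\in E$.
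\item[(ii)] The algebra $\Qc$ is the completion of the structure sheaf of
$\Yc_\la$ at the finite set $\Ec\cap\Wr_N^{-1}(z^0)$. The tautological classes
are the pull-backs under $(\Wr_1,\dots,\Wr_N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\varphi_i(u)=g_i(u)/g_i(u-h)$. Then
$\psi_l(u)=(\varphi_{l+1}/\varphi_l)(u-(l-1)h)$. Up to sign, the term of
$Y_p/(P_1\cdots P_p)$ given by $\sigma\in S_p$ is
\[
\prod_{i=1}^p\frac{g_i(u-(\sigma(i)-1)h)}{g_i(u-(i-1)h)}
=\prod_{k=1}^{p-1}\,
\frac{\prod_{i=k+1}^p\varphi_i(u-(k-1)h)}
{\prod_{i:\,\sigma(i)>k}\varphi_i(u-(k-1)h)} .
\]
In the $k$-th fraction both products have $p-k$ factors, and the indices in the
numerator are the largest possible. Matching the factors in increasing order,
we write this fraction as a product of ratios $\varphi_{l+1}/\varphi_l$.

Therefore $Y_p/(P_1\cdots P_p)$ is a universal polynomial with integer
coefficients in the translates $\psi_l(u+mh)$, $m\in\Z$. In particular, it is a
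rational function on $\Yc_\la\times E$ defined without any choices. By
\eqref{Y} it is a regular section of $\Oc(D_1+\dots+D_p)$, and it equals $1$
over the zero section. Its divisor as a section defines $\Wr_p$ on the open set
where it does not vanish identically in $u$. This proves (i).

In the coordinates $(\ga,r)$ the completion in (ii) is $\Hc$, and the pull-back
map is $\kappa$. So (ii) is Theorem \ref{main}(i).
\end{proof}

Thus the quantum elliptic cohomology of $T^*\Fl$ is the formal neighborhood of
$\Ec$ in $\Yc_\la$, and its structure map to $S^nE$ is the Wronski map $\Wr_N$.

Let $\Yc_\la^\circ\subset\Yc_\la$ be the open set where all $\psi_p$ are
nonzero. Permuting the parts of $\la$ changes $T^*\Fl$ by flops.

\begin{cor}\label{flop}
If $\la'$ is a permutation of $\la$, then there is an isomorphism
$\Yc^\circ_\la\simeq\Yc^\circ_{\la'}$ that commutes with the rational maps
$\Wr_N$.
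\end{cor}

\begin{proof}
A point of $\Yc^\circ_\la$ amounts to the divisors of the functions $g_i$
together with the elliptic functions $\varphi_i/\varphi_j$. Permute the
indices. The determinant $w_N$ changes at most by a sign.
\end{proof}

\begin{rem}
Definition \eqref{inv} and Theorem \ref{VI} do not use \eqref{A}, but the
independence of the lifts does. Let the points $z_a^0$ be distinct and let
$a,b\in I_{\le p}$ be distinct indices. The solution $x^I$ satisfies
$F_{p,a}/F_{p,b}=1$. If $z_a$ and all the $x_{l,a}$ are shifted by $\tau$, this
ratio is multiplied by $e^{2\pi\ii h(\la_p-\la_{p+1})}$. So if $n_p\ge2$ and
$(\la_p-\la_{p+1})h\notin\Z$, two lifts of the same divisor give different
relations between the elliptic Chern roots. This is the gauge anomaly. The same
condition \eqref{A} was used to prove that the transfer matrices commute.
\end{rem}

\section{Special case $N=n$, $\la=(1,\dots,1)$}

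For the variety of full flags, condition \eqref{A} holds for every $h$. Write
$\ga_i=\ga_{i,1}$. Theorem \ref{main} takes the following form.

\begin{cor}
The quantum elliptic cohomology algebra of the cotangent bundle of the full
flag variety is the algebra of formal functions of $\ga$, $r$ and the unordered
variables $z$, subject to the relation
\[
\det\Bigl(q_i^{\,i-j}\,\theta\bigl(u-\ga_i+(i-j)h\bigr)\Bigr)_{i,j=1}^n
=c\,\prod_{a=1}^n\theta(u-z_a),
\]
where $c$ does not depend on $u$. \qed
\end{cor}

Up to shifts of the variables, this determinant generates the classical
Hamiltonians of the dual elliptic Ruijsenaars system, see \cite{KS,GZ,K}. The
corollary is the elliptic counterpart of the presentations by the trigonometric
Calogero--Moser system in \cite{BMO,GRTV} and by the trigonometric Ruijsenaars
system in \cite{KPSZ}.

\begin{example}
Let $N=n=2$ and put $x=\ga_1$. Then
\[
Y_2(u)=\theta(u-\ga_1)\,\theta(u-\ga_2)-r\,\theta(u-\ga_1-h)\,\theta(u-\ga_2+h).
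\]
The relations are $\ga_1+\ga_2=z_1+z_2$ and $W(x)=r\,W(x+h)$. We have
\[
\Delta=\frac{W(x)\,W'(x+h)-W'(x)\,W(x+h)}{\theta(h)} .
\]
For fixed $z$, the quantum elliptic cohomology of $T^*\PP^1$ is the formal
neighborhood of the points $z_1,z_2$ in the curve $E$ with coordinate $x$. The
Novikov variable $r=W(x)/W(x+h)$ is multiplied by $e^{4\pi\ii h}$ under
$x\mapsto x+\tau$.
\end{example}

\end{document}
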